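\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dimH}{dim_{\mathsf{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\wt}{\mathsf{m}}

\title[A continuum of measures of maximal dimension]{A self-affine set with a continuum of ergodic measures of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

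\begin{document}

\begin{abstract}
By a theorem of Bochi and Morris, a self-affine set whose Hausdorff dimension equals its affinity dimension carries at most finitely many ergodic measures of maximal dimension. We show that for general self-affine sets finiteness fails, even under the strong separation condition. For every $m\geq 1$ we construct a strongly separated system of finitely many invertible affine contractions whose ergodic measures of maximal dimension form a sphere of dimension $m$. The construction uses exact overlaps in a quotient of the system to make Jacobi's theta functions appear in the dimension formula, and the continuum of maximisers comes from their modular transformation law.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{affine iterated function system} on $\R^d$ is a finite family $(T_i)_{i\in\cI}$ of invertible affine maps which contract the Euclidean distance. Its \emph{attractor} is the unique nonempty compact set $Z$ with $Z=\bigcup_i T_iZ$, and the system satisfies the \emph{strong separation condition} if this union is disjoint. In that case the coding map
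\[\Pi\colon \cI^{\N}\to Z,\qquad \Pi(x):=\lim_{n\to\infty}T_{x_1}\cdots T_{x_n}0\]
is a homeomorphism. If $\mu$ is an ergodic shift-invariant probability measure on $\cI^\N$ then $\Pi_*\mu$ is exact-dimensional by a theorem of D.-J. Feng \cite{Fe23}. We write $\dim\Pi_*\mu$ for its dimension, and say that $\mu$ has \emph{maximal dimension} if $\dim \Pi_*\mu=\dimH Z$.

For a strongly separated system of similitudes there is exactly one measure of maximal dimension, the Bernoulli measure of J.E. Hutchinson \cite{Hu81}. R. Kenyon and Y. Peres \cite{KePe96} proved existence and uniqueness for Bedford--McMullen carpets and sponges. The problem of deciding whether such measures exist in general, and of counting them, goes back to D. Gatzouras and Y. Peres \cite{GaPe97} and to A. K\"aenm\"aki \cite{Ka04}. Existence can fail, as T. Das and D. Simmons showed in \cite{DaSi17}. Uniqueness can also fail. Systems with two ergodic measures of maximal dimension were found by A. K\"aenm\"aki and M. Vilppolainen \cite{KaVi10} and by J. Barral and D.-J. Feng \cite{BaFe11}, and I.D. Morris and C. Sert \cite{MoSe19} gave an example with strongly irreducible linear parts.

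This leaves the question of finiteness, for which there is a strong positive result. When $\dimH Z$ equals the affinity dimension of K.J. Falconer \cite{Fa88}, every measure of maximal dimension is an equilibrium state of the singular value function. J. Bochi and I.D. Morris \cite{BoMo18}, answering a question of K\"aenm\"aki, proved that the number of ergodic equilibrium states is finite and is bounded in terms of $d$. Finiteness therefore holds for almost every choice of translations when the linear parts are sufficiently contracting \cite{Fa88}. By the work of B. B\'ar\'any, M. Hochman and A. Rapaport \cite{BaHoRa19} in the plane, and of J. Li, W. Pan and Z. Zhang \cite{LiPaZh26} in all dimensions, it also holds for every strongly separated system whose linear parts are Zariski dense in $\GL_d(\R)$.

None of these results applies when the Hausdorff dimension is smaller than the affinity dimension. Some separation is clearly needed, since a heavily overlapping system on the line can have many Bernoulli measures of dimension one. The purpose of this article is to show that finiteness fails even under strong separation.

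\begin{theorem}\label{th:main}
For every $m\geq1$ there exist $d\geq 1$ and an affine iterated function system on $\R^d$ which satisfies the strong separation condition and for which the set
\[\left\{\mu \colon \mu\text{ is ergodic and }\dim\Pi_*\mu=\dimH Z\right\},\]
with the weak-* topology, is homeomorphic to the sphere $S^m$. The corresponding measures $\Pi_*\mu$ are pairwise mutually singular, and each of them is fully supported on $Z$.
\end{theorem}

The inverse branches of such a system form a piecewise affine expanding map with repeller $Z$, so Theorem \ref{th:main} also applies to the problem of Gatzouras and Peres in its original setting. Our systems are reducible, and the dimension $d$ which the proof provides is very large. We do not address whether the same phenomenon can occur in low dimensions or for irreducible systems.

\section{A more general construction}\label{se:general}

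Theorem \ref{th:main} follows from two independent results. The first realises a large class of symbolic variational problems as dimension problems for self-affine sets. The second finds a problem in this class with a sphere of solutions.

Let $\cA$ be a finite alphabet and $\cA^*$ the set of finite words over it, including the empty word. We write $|w|$ for the length of a word and $a|_n:=a_1\cdots a_n$ for $a\in\cA^\N$. If $f$ is a real- or vector-valued function on $\cA$ we put $f(w):=\sum_i f(w_i)$ for words $w$, and $f(\nu):=\int f(a_1)\,d\nu(a)$ for invariant measures $\nu$ on $\cA^\N$.

Suppose we are given a letter $s$, sets $\cB\subseteq\cA\setminus\{s\}$ and $\cE\subseteq\cA\setminus\cB$, vectors $v,v'\in\Z^{d_0}$, and matrices $M_b\in\GL_{d_0}(\Z)$ for $b\in\cB$. Suppose also that all products of $n$ of the matrices $M_b^{\pm1}$ have norm bounded by a polynomial in $n$. We then call the set of words
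\[P:=\left\{sb_1\cdots b_ne\colon n\geq0,\ b_i\in\cB,\ e\in\cE,\ M_{b_n}\cdots M_{b_1}v=v'\right\}\]
a \emph{pattern}. The pattern is \emph{free} if $v=v'=0$, so that the matrix condition is vacuous. We write $P(w)$ for the number of occurrences of words from $P$ in $w$, and $P(\nu)$ for the measure of the set of sequences which begin with a word from $P$. An \emph{admissible potential} is a finite sum
\[\psi=g+\sum_j\beta_jP_j\]
where $g\colon\cA\to\R$, each $P_j$ is a pattern, and $\beta_j<0$ unless $P_j$ is free. It can be evaluated both on words and on invariant measures. At most one occurrence of a given pattern can cross the gap between two consecutive positions, so $\psi(a|_n)/n\to\psi(\nu)$ almost everywhere when $\nu$ is ergodic.

Given an admissible potential $\psi$ and functions $k\colon\cA\to\{1,2,\ldots\}$ and $\ell_1,\ldots,\ell_r\colon\cA\to(0,\infty)$, define
\[\cD(\nu):=\frac{h(\nu)+\psi(\nu)}{k(\nu)}+\sum_{i=1}^r\frac{k(\nu)}{\ell_i(\nu)},\]
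where $h$ denotes entropy, and
\[\cD^*:=\limsup_{n\to\infty}\frac1n\log\sum_{w\colon k(w)=n}\exp\left(\psi(w)+\sum_{i=1}^r\frac{k(w)^2}{\ell_i(w)}\right).\]
If $\cI\to\cA$ is a surjection of finite sets and $\nu$ is an ergodic measure on $\cA^\N$, let $\hat\nu$ be the measure on $\cI^\N$ obtained by choosing a sequence according to $\nu$ and then lifting its letters independently and uniformly. It is ergodic, being a factor of the product of $\nu$ with a Bernoulli measure.

\begin{theorem}\label{th:geometric}
For all $\cA,\psi,k,\ell_1,\ldots,\ell_r$ as above there exist a strongly separated affine iterated function system $(T_i)_{i\in\cI}$, a surjection $\cI\to\cA$ and constants $c,\kappa>0$ with the following properties.
\begin{enumerate}[(i)]
\item If $\mu$ is an ergodic measure on $\cI^\N$ with image $\nu$ on $\cA^\N$, then
\[\dim\Pi_*\mu\leq (c+\cD(\nu))/\kappa,\]
with equality if and only if $\mu=\hat\nu$.
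\item The attractor satisfies $\dimH Z\leq (c+\cD^*)/\kappa$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:symbolic}
For every $m\geq1$ one can choose $\cA,\psi,k,\ell_1,\ldots,\ell_r$ so that $\cD^*\leq0$, so that $\cD(\nu)\leq 0$ for every ergodic $\nu$, and so that the ergodic measures with $\cD(\nu)=0$ are fully supported and form a set homeomorphic to $S^m$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:geometric} to the data given by Theorem \ref{th:symbolic}. Then $\dimH Z=c/\kappa$, and the ergodic measures of this dimension are exactly the measures $\hat\nu$ with $\cD(\nu)=0$. The map $\nu\mapsto\hat\nu$ is continuous and injective and preserves full support. Distinct ergodic measures are mutually singular, and $\Pi$ is a homeomorphism.
\end{proof}

The idea behind Theorem \ref{th:symbolic} is as follows. The nonlinear part of $k(\nu)\cD(\nu)$ is a maximum of linear functionals, which are indexed by the points $u$ of a piece of an \emph{algebraic} hypersurface $\cH$. For each $u$ we obtain a linear variational problem, whose pressure vanishes when a certain series $F$ in the \emph{exponentials} $e^{-u_i}$ takes the value one. We need the hypersurface $F=1$ to be tangent to $\cH$ along an entire sphere. This amounts to infinitely many conditions on finitely many parameters, so it calls for an exact identity linking series in $e^{-t}$ with algebraic functions of $t$. Jacobi's formula
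\[\sum_{n\in\Z}e^{-\pi n^2/t}=\sqrt t\sum_{n\in\Z}e^{-\pi n^2t}\]
is such an identity. It is available to us because unipotent integer matrices can recognise squares.

Several ingredients have precedents. Barral and Feng \cite{BaFe11} obtained non-uniqueness from the nonlinear dependence of dimension on Lyapunov exponents. Nonlinear variational problems of this kind are studied in \cite{BuKlLe23}, and in \cite{LeWa20} a continuum of solutions arises from the rotational symmetry of a continuous alphabet. Renewal potentials go back to F. Hofbauer \cite{Ho77}. The formula in Theorem \ref{th:geometric}(i) is of Ledrappier--Young type (compare \cite{Fe23}), though we prove it directly. The averaging over scales used for (ii) is in the spirit of \cite{Mc84,KePe96}.

After some preliminaries in \S\ref{se:prelim}, we show in \S\ref{se:algebraic} that many polynomials in theta functions occur as the series $F$. In \S\ref{se:analytic} we find one such polynomial with the required tangency and complete the proof of Theorem \ref{th:symbolic}. Theorem \ref{th:geometric} is proved in \S\ref{se:geometric}.

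\section{Preliminaries}\label{se:prelim}

\subsection{Theta functions}
For $|q|<1$ let $\vartheta_3(q):=\sum_{n\in\Z}q^{n^2}$ and $\vartheta_4(q):=\vartheta_3(-q)$. We use the following classical facts, see \cite[Chapter XXI]{WhWa27}. Neither function vanishes in the unit disc, and
\[X(q):=\frac{\vartheta_3(q)^4}{\vartheta_4(q)^4}-1=\prod_{n=1}^\infty\left(\frac{1+q^{2n-1}}{1-q^{2n-1}}\right)^8-1=16q+128q^2+\cdots\]
has non-negative coefficients. If $q=e^{-\pi t}$ and $q'=e^{-\pi/t}$ with $\operatorname{Re}t>0$, then
\begin{equation}\label{eq:jacobi}
\vartheta_3(q')^2=t\,\vartheta_3(q)^2,\qquad X(q)X(q')=1.
\end{equation}
The second identity holds because $X=\vartheta_2^4/\vartheta_4^4$ and the transformation $t\mapsto 1/t$ exchanges $\vartheta_2$ and $\vartheta_4$ up to a common factor.

\subsection{Holomorphic functions}
We say that a holomorphic function belongs to an ideal sheaf on an open set if its germ at every point of that set does so. Congruences are understood in the same way.

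\begin{lemma}\label{le:cartan}
Let $D'\subset\C^p$ be an open polydisc and let $\mathfrak{J}$ be the ideal sheaf generated by $f_1,\ldots,f_n\in\mathcal{O}(D')$.
\begin{enumerate}[(i)]
\item Every function which belongs to $\mathfrak J$ on $D'$ equals $\sum_l W_lf_l$ for some $W_l\in\mathcal{O}(D')$.
\item Let $U'\subseteq D'$ be an open set containing the common zeros of the $f_l$, and let $\|\cdot\|$ be a continuous seminorm on $\mathcal O(D')$. Then there exists $C>0$ such that for each bounded $f\in\mathcal O(U')$ there is $R\in\mathcal O(D')$ with $R\equiv f \bmod \mathfrak J$ on $U'$ and $\|R\|\leq C\sup|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i), and the existence of $R$ without the bound, are standard consequences of Cartan's Theorem B, see \cite[Chapter VIII]{GuRo65}. By the closure of modules theorem, the pairs $(R,f)$ with $R\equiv f$ form a closed subspace of the Fr\'echet space $\mathcal O(D')\times\mathcal O(U')$. This subspace projects onto $\mathcal O(U')$, and the open mapping theorem gives the bound.
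\end{proof}

\subsection{Thermodynamic formalism}
A \emph{weighted alphabet} consists of a finite set $\cA$, \emph{coefficients} $\omega\colon\cA\to(0,\infty)$, \emph{exponents} $\alpha\colon\cA\to\Z^p$, a nonempty set $\mathcal S\subset\cA$ of \emph{start letters}, and for each $s\in\mathcal S$ a pattern $P_s$ and a real number $\beta_s$. We require that the words of $P_s$ begin with $s$ and contain no start letter after their first position, and that $\beta_s<0$ unless $P_s$ is free. Thus $\psi_0:=\log\omega+\sum_s\beta_sP_s$ is admissible.

For $u\in\R^p$ the \emph{weight} of a word is $\wt_u(w):=e^{-u\cdot\alpha(w)}\prod_i\omega(w_i)$. The \emph{generating function} of the weighted alphabet is
\[F(u):=\sum_{a\in\cA}\wt_u(a)+\sum_{s\in\mathcal S}\left(e^{\beta_s}-1\right)\sum_{w\in P_s}\wt_u(w).\]
Call a letter \emph{auxiliary} if it occurs after the first position in a word of some $P_s$, and call $u$ \emph{regular} if the auxiliary letters have total weight less than one. The series $F$ converges and is smooth near each regular point.

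\begin{lemma}\label{le:renewal}
Let $\cH$ be a compact set of regular points on which $F\leq1$, and let $Y:=\{u\in\cH\colon F(u)=1\}$.
\begin{enumerate}[(i)]
\item We have $\sum_{|w|\leq n}e^{\psi_0(w)-u\cdot\alpha(w)}=O(n)$ uniformly for $u\in\cH$.
\item For every $u\in\cH$ and every ergodic $\nu$ we have $h(\nu)+\psi_0(\nu)-u\cdot\alpha(\nu)\leq0$. The inequality is strict if $u\notin Y$. If $u\in Y$ then equality holds for exactly one ergodic measure $\nu_u$.
\item The measure $\nu_u$ is fully supported and depends continuously on $u\in Y$, and $\alpha(\nu_u)$ is a scalar multiple of $\nabla F(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A(u)$ be the total weight of $\cA\setminus\mathcal S$. No word of $P_s$ is a proper prefix of another, so regularity gives $\sum_{w\in P_s}\wt_u(w)\leq\wt_u(s)$. Hence $A<F\leq1$ on $\cH$. Call a word a \emph{block} if it consists of a start letter followed by any number of letters from $\cA\setminus\mathcal S$. Every occurrence of a pattern is a prefix of a block, so $\psi_0$ is additive under concatenation of blocks, and
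\begin{equation}\label{eq:blocks}
B(u):=\sum_{\text{blocks }w}e^{\psi_0(w)-u\cdot\alpha(w)}=\frac{F(u)-A(u)}{1-A(u)}=1+\frac{F(u)-1}{1-A(u)}\leq 1.
\end{equation}
A word of length at most $n$ is a word over $\cA\setminus\mathcal S$ followed by at most $n$ blocks. The sum in (i) is therefore at most $(n+1)/(1-\max_\cH A)$.

If $\nu$ gives zero measure to the start letters then the expression in (ii) is at most $\log A(u)<0$. Otherwise, inducing on $\{a_1\in\mathcal S\}$ gives a stationary sequence of blocks of finite mean length. By the formulas of Abramov and Kac, the expression in (ii) is a positive multiple of the entropy of this sequence plus the expectation of $\psi_0(w)-u\cdot\alpha(w)$ over one block. By Gibbs' inequality this sum is at most $\log B(u)$, with equality exactly when the blocks are independent with law $e^{\psi_0(w)-u\cdot\alpha(w)}/B(u)$. This proves (ii), with $\nu_u$ the stationary renewal measure having this block law.

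The block law charges every block and is continuous in $u$. It has exponential tails uniformly on $Y$ because $\max_\cH A<1$. This gives full support and continuity. Finally $\alpha(\nu_u)$ is proportional to the mean exponent of a block, which by \eqref{eq:blocks} is $-\nabla B(u)=-\nabla F(u)/(1-A(u))$.
\end{proof}

\section{Proof of Theorem \ref{th:symbolic}: the algebraic part}\label{se:algebraic}

From now on we use the variables
\[z_i:=e^{-u_i},\qquad t_i:=1+u_i/\pi,\qquad q_i:=e^{-\pi t_i}=e^{-\pi}z_i\qquad(1\leq i\leq p).\]
By the \emph{generators} we mean the $4p$ functions $\vartheta(q_i)$ and $q_i\vartheta'(q_i)$ with $\vartheta\in\{\vartheta_3,\vartheta_4\}$. For $\alpha\in\R^p$ let $\deg\alpha:=\sum_i\alpha_i$. Given $\delta\in(0,1)$ we equip Laurent series in $z$ with the submultiplicative norm
\[\Big\|\sum c_\alpha z^\alpha\Big\|:=\sum|c_\alpha|e^{\delta\deg\alpha}.\]
Given an even integer $K$, call $\alpha\in\Z^p$ \emph{basic} if $K/2\leq\deg\alpha\leq2K$ and $|\alpha|_\infty\leq4K$. Call it \emph{long} if $\deg\alpha\geq2K$ and $|\alpha|_\infty\leq2\deg\alpha$. In this section we prove the following statement.

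\begin{proposition}\label{pr:realise}
Fix $p$, $\delta$ and $J\geq1$, and let $K$ be a sufficiently large even integer. Let $F$ be a polynomial of degree at most $J$ in the generators whose coefficients are real Laurent polynomials in $z$. Suppose that there is a Laurent polynomial $F_+$ with non-negative coefficients such that:
\begin{enumerate}[(i)]
\item every basic exponent has coefficient at least $10e^{-\delta K}$ in $F_+$;
\item every exponent occurring in $F-F_+$ is long, and $\|F-F_+\|\leq\frac12$.
\end{enumerate}
Then there is a weighted alphabet whose generating function equals $F$ on $\{u\in\R^p\colon \min_i u_i>-\delta\}$. The exponent of each letter is basic, or is long, or occurs in $F_+$. Every $u$ with $F_+(u)\leq2$ is regular.
\end{proposition}

Put $x_i:=q_i^K$. A \emph{stage weight} is a sum $b=\sum_ic_ix_i$ with integers $0\leq c_i\leq2J$. We take $K$ large enough that $\|b\|<1$ for all of them. An \emph{elementary series with $l$ stages} is a series
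\[G=\sum\left\{b_1^{n_1}\cdots b_l^{n_l}\colon n_1,\ldots,n_l\geq0,\ U_l^{n_l}\cdots U_1^{n_1}v=v\right\},\]
where the $b_j$ are stage weights, the $U_j$ are upper unitriangular integer matrices and $v$ is an integer vector. For example $1$ and $1/(1-b)$ are elementary. Taking direct sums shows that a product of elementary series is elementary.

We will realise negative multiples of elementary series by patterns. Positive multiples cannot be realised directly unless the pattern is free, and the second membership in the next lemma is designed to deal with them.

Let $\cP$ be the set of finite sums of elementary series multiplied by polynomials in $x_1,\ldots,x_p$ with non-negative coefficients. The \emph{size} of such an expression is the sum of all these coefficients. The set $\cP$ is closed under sums and products. Define
\[\Theta_r(x):=\sum_{n=0}^\infty x^{Kn^2+2rn},\qquad \partial:=x\frac{d}{dx}+4,\]
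and call the series $\Theta_r(x_i)$ and $(\partial\Theta_r)(x_i)$ \emph{atoms of index $r$}.

\begin{lemma}\label{le:atoms}
Let $G$ be a product of $j$ atoms with indices in $[K,2N]$, where $1\leq j\leq J$. Then there is a stage weight $b$ such that
\[G\in\cP\qquad\text{and}\qquad\frac{4^j}{1-b}-G\in\cP.\]
These memberships are witnessed by expressions whose size is bounded by a polynomial in $N$ and whose numbers of stages are bounded independently of $N$.
\end{lemma}

\begin{proof}
Fix $r$ and $x=x_i$, and write $e_n:=Kn^2+2rn$. Consider the following affine maps of $\Z^2$, regarded as unitriangular matrices acting on vectors $(y_1,y_2,1)$:
\begin{align*}
U_1(y_1,y_2)&=(y_1+2Ky_2+K+2r-2,\ y_2+1),&U_3(y_1,y_2)&=(y_1,\ y_2-1),\\
U_2(y_1,y_2)&=(y_1+2K,\ y_2-1),&U_4(y_1,y_2)&=(y_1-1,\ y_2).
\end{align*}
We have $U_1^n(0,0)=(e_n-2n,n)$. Hence $U_4^{n_4}U_3^{n_3}U_2^{n_2}U_1^{n}$ fixes the origin exactly when $n_2+n_3=n$ and $n_4=e_n-2n+2Kn_2$. The total number of steps is then $e_n+2Kn_2$. Giving each stage the weight $x$ shows that
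\[\Xi_r:=\sum_{0\leq n_2\leq n}x^{e_n+2Kn_2}\]
is elementary, and omitting the second stage shows that $\Theta_r$ is elementary. Since $e_{n+1}-e_n=(2r-K)+2K(n+1)$, dividing the non-negative integers into the intervals $[e_n,e_{n+1})$ gives
\[\frac1{1-x}=\left(1+x+\cdots+x^{2r-K-1}\right)\Theta_r+x^{2r-K}\left(1+x+\cdots+x^{2K-1}\right)\Xi_r.\]
Write $G_1\preceq G_2$ if $G_2-G_1\in\cP$. We have shown that $0\preceq\Theta_r\preceq(1-x)^{-1}$.

Repeating a stage of an elementary series multiplies each term by one more than the number of steps in that stage. So if $G_1$ has $l\leq4$ stages, all of weight $x$, then $\partial G_1$ is the sum of $(4-l)G_1$ and the $l$ series obtained by repeating one stage. Also $\partial(x^nG_1)=x^n(\partial G_1+nG_1)$. It follows that $0\preceq\partial\Theta_r\preceq\partial(1-x)^{-1}$. Moreover
\[\frac4{(1-x)^2}-\frac1{1-x}=\frac{3+x}{(1-x)^2},\qquad\frac4{(1-x)^2}-\partial\frac1{1-x}=\frac{3x}{(1-x)^2}.\]
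Thus every atom in the variable $x_i$ lies between $0$ and $4(1-x_i)^{-2}$ in the order $\preceq$. Such inequalities can be multiplied, by telescoping. To finish, apply repeatedly the identity
\[\frac1{1-b-b'}-\frac1{(1-b)(1-b')}=\frac{bb'}{(1-b)(1-b')(1-b-b')}.\]
The bounds on sizes and on numbers of stages are clear from the construction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:realise}]
\emph{Step 1: decomposing $F$.} Let $N\geq K$ be large. In each generator split off the terms with $|n|\geq N$ and group them by the residue of $|n|$ modulo $K$. Since $K$ is even and $(Kn+r)^2=r^2+K(Kn^2+2rn)$, the generator becomes a polynomial of bounded norm plus a linear combination of the series $q_i^{r^2}\Theta_r(x_i)$ and $q_i^{r^2}(\partial\Theta_r)(x_i)$ with $N\leq r<N+K$. The coefficients of this combination are $O(N^2)$.

On expanding, $F$ becomes a Laurent polynomial $F^{(N)}$ plus finitely many terms $cz^\alpha G$, where $G$ is a product of between $1$ and $J$ atoms. For these terms
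\[\sum|c|e^{\delta\deg\alpha}\leq N^{O(1)}e^{-(\pi-\delta)N^2},\qquad\deg\alpha\geq N^2-O(1),\]
and the coordinates of $\alpha$ are bounded below independently of $N$. So for large $N$ the Laurent polynomial $F^{(N)}-F_+$ has only long exponents and has norm at most $\frac34$.

Apply the first membership of Lemma \ref{le:atoms} to the terms with $c<0$ and the second to those with $c>0$. For large $N$ this expresses $F-F_+$ as a finite sum of terms of the following three kinds, in each of which $c>0$ and $\alpha$ is long:
\begin{enumerate}[(a)]
\item monomials $cz^\alpha$;
\item terms $cz^\alpha/(1-b)$, where $b$ is a stage weight and $\alpha':=\alpha-(K,0,\ldots,0)$ is also long;
\item terms $-cz^\alpha G$, where $G$ is elementary with fewer than $\lfloor\deg\alpha/K\rfloor$ stages.
\end{enumerate}
Negative monomials are of kind (c). For each term of kind (b) we add and subtract a very small multiple $c'z^{\alpha'}$, so that the term becomes $c'z^{\alpha'}+cz^\alpha/(1-b)$ and a new monomial of kind (c) appears. In the same way we may assume that kind (c) is not empty. We can do all this so that
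\begin{equation}\label{eq:budget}
\sum_{\text{kind (c)}}ce^{\delta\deg\alpha}\leq1.
\end{equation}

\emph{Step 2: the auxiliary letters.} Put $\gamma:=e^{-\delta K}$. For each basic exponent introduce a \emph{connector} and an \emph{end letter}, both having that exponent and coefficient $\gamma$. For each $i$ introduce $2J$ \emph{loop letters} of weight $x_i=e^{-\pi K}z_i^K$. Every stage weight is then the total weight of a set of loop letters. The exponents of the loop letters are basic, and $2Je^{-\pi K}\leq\gamma$ for large $K$. So the letters introduced so far have total coefficient at most $3\gamma$ at each basic exponent. They will include all the auxiliary letters. By (i) their total weight is at most $\frac3{10}F_+(u)$, which gives the assertion about regularity.

\emph{Step 3: terms of kind (b).} Introduce a start letter $s$ of weight $c'z^{\alpha'}$. Let $P_s$ be the free pattern for which $\cB$ is a set of loop letters of total weight $b$ and $\cE$ consists of the end letter of weight $\gamma z_1^K$. With $e^{\beta_s}:=1+c/(c'\gamma)$, this letter and its pattern together contribute exactly the required term.

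\emph{Step 4: terms of kind (c).} Let $n:=\lfloor\deg\alpha/K\rfloor\geq2$. Write $\alpha=\alpha^{(0)}+\cdots+\alpha^{(n-1)}$, where each coordinate of each summand is obtained by rounding the corresponding coordinate of $\alpha/n$ up or down. Since $K\leq\deg\alpha/n<3K/2$ and $\alpha$ is long, the summands are basic when $K\geq2p$. By adding stages of weight zero we may assume that $G$ has exactly $n-1$ stages, with data $b_j$, $U_j$ and $v$.

Choose sets $\cB_j$ of loop letters of total weight $b_j$. Let $c_j$ be the connector with exponent $\alpha^{(j)}$ for $1\leq j\leq n-2$, and let $e$ be the end letter with exponent $\alpha^{(n-1)}$. Introduce a start letter $s$ with exponent $\alpha^{(0)}$ and coefficient $2c\gamma^{1-n}$. Put $\beta_s:=-\log2$ and
\[P_s:=\left\{sw_1c_1w_2\cdots c_{n-2}w_{n-1}e\colon w_j\in\cB_j^*,\ U_{n-1}^{|w_{n-1}|}\cdots U_1^{|w_1|}v=v\right\}.\]
Then $(e^{\beta_s}-1)\sum_{w\in P_s}\wt_u(w)=-cz^\alpha G$.

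We check that $P_s$ is a pattern. Let $\cB$ be the set of all loop letters and connectors, and let $\cE:=\{e\}$. Take the direct sum of $n-1$ copies of the lattice of triples $(y,y',y'')$, where $y$ is an integer vector of the same size as $v$ and $y',y''\in\Z$. Call $(y,y',y'')\mapsto(y,y'+y'',y'')$ the \emph{error map}.

A loop letter preserves each copy. On the $j$th copy it acts by $y\mapsto U_jy$ if it belongs to $\cB_j$, and by the error map otherwise. A connector sends the $j$th copy to the next one, cyclically. It does so by the identity if $j\leq n-2$ and it equals $c_j$, and by the error map otherwise. These matrices permute the copies and have upper unitriangular blocks, so products of them and their inverses grow at most polynomially.

If we start from $(v,0,1)$ in the first copy, the coordinate $y'$ counts the errors and never decreases. Hence a word $w\in\cB^*$ carries this vector to $(v,0,1)$ in the last copy if and only if $swe\in P_s$.

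\emph{Step 5: the remaining letters.} Since $\gamma^{-n}\leq e^{\delta\deg\alpha}$, \eqref{eq:budget} shows that the start letters of Step 4 have total coefficient at most $2\gamma$. By (i), subtracting the weights of the letters of Steps 2 and 4 from $F_+$ leaves a Laurent polynomial with non-negative coefficients. Introduce one further letter for each of its monomials and one for each term of kind (a). The generating function is now $F$.
\end{proof}

\section{Proof of Theorem \ref{th:symbolic}: the analytic part}\label{se:analytic}

Fix $m\geq1$ and put $p:=2m+2$. We will choose, in this order, small numbers $\rho$ and $\delta$, a large integer $L$, and a large even integer $K$. Let $U:=\{u\in\C^p\colon|u|_\infty<\rho\}$, which we identify with a neighbourhood of $z=(1,\ldots,1)$. Let $D\subset D'$ be the polydiscs $|z|_\infty<e^\delta$ and $|z|_\infty<e^{2\delta}$. Write $\mathcal R$ for the ring of real polynomials in the generators.

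\subsection{The modular variety}
For $1\leq j\leq m+1$ define
\[X_j:=X(q_{2j-1})X(q_{2j}),\qquad E_j:=\vartheta_4(q_{2j-1})^4\vartheta_4(q_{2j})^4(X_j-1)\in\mathcal R,\]
and let $\fI$ be the ideal sheaf generated by the $E_j$. By \eqref{eq:jacobi} and the inequality $X'(e^{-\pi})>0$, for small $\rho$ the function $X_j-1$ equals $t_{2j-1}t_{2j}-1$ times a nowhere-vanishing function on $U$. So on $U$ the sheaf $\fI$ is the ideal of the submanifold
\[V:=\{u\in U\colon t_{2j-1}t_{2j}=1\text{ for all }j\}.\]
We have $X(e^{-\pi})=1$, and the coefficients of $X$ are non-negative with those of $q$ and $q^2$ positive. Therefore the only common zero of the $E_j$ with $|z|_\infty\leq1$ is $(1,\ldots,1)$. Once $\rho$ is fixed we may thus choose $\delta\in(0,1)$ so that all the common zeros of the $E_j$ in $D'$ lie in $U$.

\begin{lemma}\label{le:polynomial}
If $\rho$ is small enough then for every real polynomial $Q$ in $u$ there exists $E\in\mathcal R$ which is congruent modulo $\fI^2$ on $U$ to $Q$ times a nowhere-vanishing holomorphic function.
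\end{lemma}

\begin{proof}
Let $\{i,i'\}=\{2j-1,2j\}$ and put $f:=\vartheta_3(q_{i'})^2/\vartheta_3(q_i)^2$. By \eqref{eq:jacobi} we have $t_i-f=(X_j-1)f_1$ for some holomorphic $f_1$. Differentiating with respect to $t_{i'}$ determines $f_1$ modulo $\fI$, and gives
\[t_i\equiv f-(X_j-1)\frac{\partial f/\partial t_{i'}}{\partial X_j/\partial t_{i'}}\mod\fI^2.\]
The right-hand side is a quotient of elements of $\mathcal R$ whose denominator does not vanish at $u=0$, and hence does not vanish on $U$ for small $\rho$. Substitute these expressions into $Q$ and clear denominators.
\end{proof}

\subsection{The hypersurface}
Write $y_i:=u_i-u_p$ for $i<p$ and define
\[\phi(u):=L\sum_{i<p}\left(\sqrt{1+y_i}-1\right)^2-u_p-\frac1L.\]
Let $\cH$ be the compact part of the real hypersurface $\phi=0$ which is parametrised by $\tau\in[-\frac12,1]^{p-1}$ through
\begin{equation}\label{eq:param}
u_p=L\sum_{i<p}\tau_i^2-\frac1L,\qquad u_i=u_p+2\tau_i+\tau_i^2\quad(i<p).
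\end{equation}
Here $\tau_i=\sqrt{1+y_i}-1$. Since $L\tau_i^2+2\tau_i\geq-1/L$, for real $u$ with all $y_i>-1$ we have
\begin{equation}\label{eq:tip}
\phi(u)\leq0\quad\Longrightarrow\quad\min_iu_i\geq-2/L.
\end{equation}
In particular $\cH\subset D$ for large $L$. Put
\[\Delta:=\frac1{m+1}\sum_j(X_j-1)^2,\qquad Y:=\{u\in\cH\colon\Delta(u)=0\}.\]
By the choice of $\delta$ we have $Y=\cH\cap V$, and this is a compact subset of $U\cap D$.

\begin{lemma}\label{le:sphere}
For large $L$ the set $Y$ is homeomorphic to $S^m$ and does not meet the boundary of $\cH$.
\end{lemma}

\begin{proof}
Parametrise the real points of $V$ by $t_i=\exp(\zeta_i/L)$, where $\zeta$ lies in the $(m+1)$-dimensional subspace defined by $\zeta_{2j-1}+\zeta_{2j}=0$ for all $j$. If $|\zeta|_\infty\geq1$ then some $u_i$ is at most $\pi(e^{-1/L}-1)<-2/L$, so $\phi>0$ by \eqref{eq:tip}. On the cube $|\zeta|_\infty\leq1$ the parameters $\tau_i$ are $O(1/L)$, so $Y$ is exactly the zero set of $\phi$ in this cube and avoids the boundary of $\cH$. As $L\to\infty$ the function $L\phi$ converges on the cube in $C^2$ to
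\[\frac{\pi^2}4\sum_{i<p}(\zeta_i-\zeta_p)^2-\pi\zeta_p-1,\]
whose quadratic part is positive definite on our subspace. So for large $L$ the function $\phi$ is strictly convex on the cube, negative at its centre and positive on its boundary. Its zero set is therefore a sphere.
\end{proof}

The product of the $2^{p-1}$ functions obtained from $\phi$ by changing the signs of the square roots is a real polynomial in $u$. If $\rho$ is small in terms of $p$, then for every $L\geq1$ the factors other than $\phi$ have positive real part on $U$. Lemma \ref{le:polynomial} therefore provides $E_0\in\mathcal R$ such that
\begin{equation}\label{eq:ideal}
\mathfrak J:=(E_0)+\fI^2\quad\text{coincides on $U$ with}\quad(\phi)+\fI^2.
\end{equation}
Let $f_1,f_2,\ldots$ be the finite list of generators of $\mathfrak J$ consisting of $E_0$ and the products $E_iE_j$ with $i,j\geq1$. Let $J$ bound their degrees as elements of $\mathcal R$. None of this depends on $K$.

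\subsection{An approximate solution}
Let $\Psi$ be the average of $e^{k\phi}$ over the integers $k\in[K/2,2K]$. Then $\Psi=1$ on $\cH$, and $\Psi-1$ is divisible by $\phi$ on $U$. Define the convex cone
\[\mathcal C:=\left\{x\in\R^p\colon\deg x>0\text{ and }-\tfrac12L\deg x\leq x_i\leq L\deg x\text{ for }i<p\right\}.\]
It contains all basic and all long exponents when $L\geq16$.

\begin{lemma}\label{le:approx}
There is an absolute constant $c_0>0$ with the following property. If $\rho$ is small, $L$ is large in terms of $p$ and $\delta$, and $K$ is large in terms of $L$, then there is a Laurent polynomial $F_0$ with non-negative coefficients and with exponents in $\mathcal C$ such that, for $\varepsilon:=e^{-c_0LK}$,
\[|F_0-\Psi|\leq\varepsilon\text{ on }U,\qquad F_0\leq1+\varepsilon\text{ on }\cH.\]
Moreover every basic exponent has coefficient at least $20e^{-\delta K}$ in $F_0$.
\end{lemma}

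\begin{proof}
For a positive integer $A$ consider the inverse Gaussian density
\[g_A(v):=A\pi^{-1/2}v^{-3/2}e^{-(v-A)^2/v}\qquad(v>0).\]
For $\operatorname{Re}y>-1$ it satisfies the standard formula
\[\int_0^\infty g_A(v)e^{-y(v-A)}dv=e^{A(\sqrt{1+y}-1)^2}=:I_A(y).\]
By Poisson summation,
\[\sum_{v=1}^\infty g_A(v)e^{-y(v-A)}=I_A(y)\sum_{n\in\Z}\exp\left(-2A\left(\sqrt{1+y+2\pi\mathrm in}-\sqrt{1+y}\right)\right).\]
For $y$ in a fixed complex neighbourhood of $[-\frac34,3]$, the difference of square roots has real part at least a positive constant times $\sqrt{|n|}$. So there the last sum is $1+O(e^{-c_1A})$, with $c_1>0$ absolute.

Let $S_A(y)$ be the part of the left-hand side with $A/2\leq v\leq2A$. Outside this range $(v-A)^2/v\geq|v-A|/2$, so for $|y|\leq\frac14$ the omitted terms have total modulus $O(Ae^{-A/8})$. After decreasing $c_1$ we obtain
\begin{align*}
S_A(y)&=I_A(y)+O(e^{-c_1A})&&\text{for complex $y$ near $0$,}\\
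0\leq S_A(y)&\leq I_A(y)\left(1+O(e^{-c_1A})\right)&&\text{for }y\in[-\tfrac34,3].
\end{align*}
Let $F_0$ be the average over the integers $k\in[K/2,2K]$ of
\[e^{-k(u_p+1/L)}\prod_{i<p}S_{Lk}(y_i).\]
Its monomials $z^\alpha$ have $\deg\alpha=k$ and $\alpha_i=v_i-Lk$ for $i<p$, so their exponents lie in $\mathcal C$. Replacing $S_{Lk}$ by $I_{Lk}$ turns $F_0$ into $\Psi$. On $\cH$ we have $y_i\in[-\frac34,3]$, which gives the bound on $\cH$. On $U$ each of the $p$ factors has modulus $O(e^{\rho Lk})$, which gives the bound on $U$ provided that $p\rho<c_1/2$. In both cases we may take $c_0=c_1/5$.

If $\alpha$ is basic with $\deg\alpha=k$ then $\alpha_i^2/(Lk+\alpha_i)\leq64K/L$. Its coefficient is therefore at least $(LK)^{-O(p)}e^{-66pK/L}$, which suffices when $L>66p/\delta$ and $K$ is large.
\end{proof}

\subsection{An exact solution}

\begin{proposition}\label{pr:tangent}
There is a weighted alphabet with exponents in $\mathcal C$ for which every point of $\cH$ is regular, and whose generating function satisfies $F\leq1$ on $\cH$ with equality exactly on $Y$.
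\end{proposition}

\begin{proof}
Define
\[H:=\frac1{m+1}\sum_j\left(2X_j^K-X_j^{2K}\right)=1-\frac1{m+1}\sum_j\left(1-X_j^K\right)^2.\]
This is a power series whose monomials all have degree at least $2K$, and $\|H\|\leq e^{C_1K}$ for an absolute constant $C_1$. We have $H\equiv1\bmod\fI^2$. On $\cH$ each $X_j$ is positive, so $H\leq1-\Delta$ there. Take $L$ so large that $c_0L>2C_1$, and put $\eta:=\sqrt\varepsilon$.

By Lemma \ref{le:cartan}(ii) there is $R\in\mathcal O(D')$ such that $R\equiv\Psi-F_0\bmod\fI^2$ on $U\cap D'$ and $\|R\|\leq C_2\varepsilon$, where $C_2$ does not depend on $K$. All our data are symmetric under complex conjugation, so we may take $R$, and the functions $W_l$ below, to have real coefficients. Put
\[F_+:=(1-\eta)F_0,\qquad F_1:=F_++(1-\eta)HR+\eta H.\]
The series $F_1-F_+$ has only long exponents. Its norm is at most $e^{C_1K}(C_2\varepsilon+\eta)$, which is less than $\frac14$ for large $K$.

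Let $f:=F_0-\Psi+HR$, so that
\begin{equation}\label{eq:F1}
F_1-1=(1-\eta)(\Psi-1)+(1-\eta)f-\eta(1-H).
\end{equation}
With $\varepsilon':=(1+C_2e^{C_1K})\varepsilon$ we have $f\leq\varepsilon'$ on $\cH$. On $U\cap D$ we have $|f|\leq\varepsilon'$ and $f\in\fI^2$. The functions $X_j-1$ form part of a local coordinate system at each point of $Y$. So Cauchy's estimates and Taylor's theorem give $|f|\leq C_3\varepsilon'\Delta$ on a neighbourhood of $Y$ in $\cH$, where neither $C_3$ nor the neighbourhood depends on $K$. On the rest of $\cH$ the function $\Delta$ is bounded away from zero. After increasing $C_3$ we thus have $f\leq C_3\varepsilon'\Delta$ on all of $\cH$. Since $\varepsilon'/\eta\to0$, we may fix $K$ so large that \eqref{eq:F1} yields
\begin{equation}\label{eq:F1bound}
F_1\leq1-\tfrac12\eta\Delta\text{ on }\cH,\qquad F_1=1\text{ on }Y.
\end{equation}

It remains to replace $F_1$ by a polynomial in the generators. Choose a monomial $z^{\lambda}$ such that $z^\lambda(F_1-1)$ is holomorphic on $D'$. By \eqref{eq:F1} and \eqref{eq:ideal} this function belongs to $\mathfrak J$ on $U\cap D'$. At the other points of $D'$ the ideal $\mathfrak J$ contains $1$. Lemma \ref{le:cartan}(i) therefore gives $z^\lambda(F_1-1)=\sum_lW_lf_l$ with $W_l\in\mathcal O(D')$. Let $W_l^{(N)}$ be the Taylor polynomial of $W_l$ of degree $N$ at $z=0$, and define
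\[F:=1+z^{-\lambda}\sum_lW_l^{(N)}f_l.\]
As $N\to\infty$ we have $\|F-F_1\|\to0$. The exponents of $F-F_1$ are bounded below coordinatewise and their degrees tend to infinity, so they are eventually long.

By \eqref{eq:ideal} and the vanishing of $\phi$ on $\cH$, each $f_l$ is $O(\Delta)$ on $\cH$. Hence $|F-F_1|\leq\frac14\eta\Delta$ on $\cH$ for large $N$. Together with \eqref{eq:F1bound} this shows that $F\leq1$ on $\cH$, with equality exactly on $Y$. Proposition \ref{pr:realise} applies to $F$ and $F_+$, and $F_+\leq2$ on $\cH$. The result follows.
\end{proof}

\subsection{Conclusion of the proof}
Let $x\in\mathcal C$ and write $k=\deg x$. In the coordinates \eqref{eq:param},
\[u\cdot x=-\frac kL+\sum_{i<p}\left((Lk+x_i)\tau_i^2+2x_i\tau_i\right).\]
This is a strictly convex function of $\tau$. Its only critical point is given by $\tau_i=-x_i/(Lk+x_i)$, which lies in $[-\frac12,1]$ because $x\in\mathcal C$. Let $u(x)\in\cH$ be the corresponding point. Then
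\begin{equation}\label{eq:legendre}
-u(x)\cdot x=\frac kL+\sum_{i<p}\frac{x_i^2}{Lk+x_i}=\frac kL+\sum_{i<p}(x_i-Lk)+\sum_{i<p}\frac{L^2k^2}{Lk+x_i}.
\end{equation}
On the weighted alphabet of Proposition \ref{pr:tangent} define
\[k:=\deg\alpha,\qquad\ell_i:=\frac{Lk+\alpha_i}{L^2}\quad(i<p),\qquad\psi:=\psi_0+\frac kL+\sum_{i<p}(\alpha_i-Lk).\]
The exponents lie in $\mathcal C$, so $k$ and the $\ell_i$ are positive. By \eqref{eq:legendre}, for all nonempty words $w$ and all ergodic measures $\nu$,
\begin{align*}
\psi(w)+\sum_{i<p}\frac{k(w)^2}{\ell_i(w)}&=\psi_0(w)-u(\alpha(w))\cdot\alpha(w),\\
k(\nu)\cD(\nu)&=h(\nu)+\psi_0(\nu)-u(\alpha(\nu))\cdot\alpha(\nu).
\end{align*}

The words with $k(w)=n$ have length at most $n$, and on them $\alpha(w)$ takes $O(n^p)$ values. Applying Lemma \ref{le:renewal}(i) for each value gives $\cD^*\leq0$. Lemma \ref{le:renewal}(ii) gives $\cD(\nu)\leq0$, and shows that equality is possible only if $\nu=\nu_u$ for some $u\in Y$.

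Conversely let $u\in Y$. Then $u$ is a maximum point of $F|_\cH$ which is not on the boundary of $\cH$, so $\nabla F(u)$ is normal to $\cH$ at $u$. By Lemma \ref{le:renewal}(iii) so is $\alpha(\nu_u)$. This means that $u=u(\alpha(\nu_u))$, and therefore $\cD(\nu_u)=0$. It also shows that the continuous map $u\mapsto\nu_u$ is injective. By Lemma \ref{le:sphere} its image is homeomorphic to $S^m$, and Theorem \ref{th:symbolic} is proved.\qed

\section{Proof of Theorem \ref{th:geometric}}\label{se:geometric}

Each symbol of $\cI$ will be a letter of $\cA$ together with some bits. The letter and the bits are recorded in separate coordinates which contract at different rates. The bits attached to a pattern are also recorded in a weakly contracted matrix coordinate. This second record loses one bit at each occurrence of the pattern, and that loss produces the terms $\beta_jP_j$.

\subsection{The iterated function system}
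Suppose that $P$ is a free pattern with data $s,\cB,\cE$, and let $P'$ be the free pattern in which $\cE$ is replaced by $\cA\setminus(\cB\cup\cE)$. Then $P(w)+P'(w)$ differs by at most one from the number of occurrences of $s$ in $w$. So a positive multiple of $P$ can be exchanged for a negative multiple of $P'$ and a change in $g$, without affecting $\cD$ or $\cD^*$. After doing this, and repeating patterns if necessary, we may assume that
\[\psi=g-\log2\sum_{j\in\cK_1}(1-\theta_j)P_j,\qquad0<\theta_j<1,\]
where $P_j$ has data $s_j,\cB_j,\cE_j$.

We define a finite set of \emph{channels} $\cK=\cK_1\sqcup\cK_2\sqcup\cK_3$. Channel $j$ assigns to each letter $a$ a number of bits $b_j(a)\geq0$ and a rate $\chi_j(a)\geq k(a)$.

For $j\in\cK_1$ put $\chi_j:=k/\theta_j$. In this channel the letter $s_j$ carries one \emph{opening bit} and each letter of $\cE_j$ carries one \emph{closing bit}. A letter may carry both.

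Choose $c>0$ so large that $g+ck-\log2\sum_{j\in\cK_1}b_j$ is non-negative. We can then find a finite set $\cK_2$, numbers $\theta_j\in(0,1]$ and indicator functions $b_j$ of single letters such that
\begin{equation}\label{eq:channels}
g+ck=\log2\left(\sum_{j\in\cK_1}b_j+\sum_{j\in\cK_2}\theta_jb_j\right).
\end{equation}
For $j\in\cK_2$ we again put $\chi_j:=k/\theta_j$.

Finally choose an integer $N_0$ with $(N_0\log2)\ell_i\geq k$ for all $i$. For each $i$ let $\cK_3$ contain $N_0$ channels with $b_j:=k$ and $\chi_j:=(N_0\log2)\ell_i$.

Let $\cI$ be the set of tuples $(a,(\xi_j)_{j\in\cK})$ with $a\in\cA$ and $\xi_j\in\{0,1\}^{b_j(a)}$. Put $\xi_0:=a$ and $\chi_0:=k$, and identify letters and bit strings with distinct integers. Let $\kappa$ be a large integer. Our space $\R^d$ is the direct sum of one line for each $j\in\cK\cup\{0\}$ and one space of matrices for each $j\in\cK_1$. On the $j$th line the symbol $(a,(\xi_j))$ acts by
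\[y\mapsto e^{-\kappa\chi_j(a)}y+\xi_j.\]

Fix $j\in\cK_1$, and let $v,v'\in\Z^{d_0}$ and $(M_b)$ be the remaining data of $P_j$. Regard the maps $M_b$ and the point reflections $R(y):=2v-y$ and $R'(y):=2v'-y$ as affine maps of $\Z^{d_0}$, and hence as elements of $\GL_{d_0+1}(\Z)$. On the space of real $(d_0+1)\times(d_0+1)$ matrices the symbol acts by
\[W\mapsto\begin{cases}e^{-\kappa k(a)}M_a^{-1}W&\text{if }a\in\cB_j,\\ (R')^{\xi'}\left(I+e^{-\kappa k(a)}R^{\xi}W\right)&\text{if }a\notin\cB_j.\end{cases}\]
Here $\xi$ and $\xi'$ are the opening and closing bits of the symbol, taken to be zero when absent.

These formulas define invertible affine maps $T_i$. We take $\kappa$ so large that they are contractions and that the following two properties hold. First, if two sequences have different values of $\xi_j$ in their first symbol, then their images under $\Pi$ differ by at least $\frac12$ on the $j$th line. This gives the strong separation condition. Second, every matrix coordinate $W$ of a point of the attractor satisfies $\|e^{-\kappa}R^\xi W\|\leq\frac14$ in operator norm.

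\subsection{Approximate balls}
Let $x\in\cI^\N$ have image $a\in\cA^\N$. Fix $j\in\cK_1$ and let $m_1<m_2<\cdots$ be the positions of the letters of $a$ which are not in $\cB_j$. Put $m_0:=0$ and
\[\Gamma_i:=R^\xi\Lambda_i(R')^{\xi'},\qquad\Lambda_i:=M^{-1}_{a_{m_{i-1}+1}}\cdots M^{-1}_{a_{m_i-1}},\]
where $\xi$ is the opening bit at position $m_{i-1}$ and $\xi'$ is the closing bit at position $m_i$. The corresponding matrix coordinate of $\Pi(x)$ is
\[\sum_ie^{-\kappa k(a|_{m_i-1})}\Gamma_1\cdots\Gamma_i.\]
The map $\Lambda_iR'\Lambda_i^{-1}$ is the reflection in the point $\Lambda_iv'$. When both bits are present, it therefore equals $R$ exactly when $a_{m_{i-1}}\cdots a_{m_i}\in P_j$. In that case, given $a$, knowing $\Gamma_i$ is equivalent to knowing $\xi+\xi'$ modulo $2$. In every other case it is equivalent to knowing each of the two bits which is present.

For an integer $S\geq1$ and $j\in\cK\cup\{0\}$ let $n_j=n_j(S)$ be the least $n$ with $\kappa\chi_j(a|_n)\geq S$. Then $n_j\leq n_0\leq S$. Let $\cQ_S$ be the partition of $\cI^\N$ according to the following data:
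\begin{itemize}
\item the word $a|_{n_0}$;
\item for each $j\in\cK$, the bits of channel $j$ in positions up to $n_j$;
\item for each $j\in\cK_1$, the matrices $\Gamma_i$ with $m_i\leq n_0$.
\end{itemize}
We write $\cQ_S(x)$ for the cell containing $x$.

\begin{lemma}\label{le:balls}
There is $C>0$ such that for all $x\in\cI^\N$ and $S\geq2$,
\[\Pi^{-1}B\left(\Pi x,S^{-C}e^{-S}\right)\subseteq\cQ_S(x)\subseteq\Pi^{-1}B\left(\Pi x,S^Ce^{-S}\right).\]
\end{lemma}

\begin{proof}
A product of $n$ of the maps $R$, $R'$, $M_b^{\pm1}$ has as its linear part, up to sign, a product of the $M_b^{\pm1}$. Its translation part is a sum of at most $n$ images of $2v$ or $2v'$ under such linear maps. So its norm is bounded by a polynomial in $n$.

If $x'\in\cQ_S(x)$ then $\Pi x$ and $\Pi x'$ differ by $O(e^{-S})$ on every line. In a matrix coordinate the terms with $m_i\leq n_0$ agree. For either sequence the sum of the other terms is $e^{-\kappa k(a|_{n_0})}$ times a product of at most $2S$ of the above maps times a bounded matrix. This proves the second inclusion.

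Now let $x'\notin\cQ_S(x)$. If the data of the first or second kind differ, consider the first position at which they do. The corresponding line separates $\Pi x$ from $\Pi x'$ by at least $\frac12e^{-S}$. Otherwise there are a channel in $\cK_1$ and a least $i$ with $m_i\leq n_0$ and $\Gamma_i\neq\Gamma_i'$. The difference of the matrix coordinates is then
\[e^{-\kappa k(a|_{m_i-1})}\Gamma_1\cdots\Gamma_i\left[\left(I-\Gamma_i^{-1}\Gamma_i'\right)(I+W')+W-W'\right]\]
for some $W,W'$ of norm at most $\frac14$. The matrix $I-\Gamma_i^{-1}\Gamma_i'$ is a nonzero integer matrix, so the bracket has norm at least $\frac34-\frac12$. The scalar factor exceeds $e^{-S}$, and $(\Gamma_1\cdots\Gamma_i)^{-1}$ has norm polynomial in $S$. This proves the first inclusion.
\end{proof}

Given the word $a|_{n_0}$, a cell of $\cQ_S$ is specified by the values of finitely many independent linear forms in the bits, modulo $2$. Let $e^{B_S(a)}$ be the number of cells over this word. In a channel $j\in\cK_1$ there is one form for each bit up to position $n_0$, with two exceptions: the last opening bit may be unrecorded, and one form is lost for each occurrence of $P_j$ within $(n_j,n_0]$. Hence
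\begin{equation}\label{eq:count}
\frac{B_S(a)}{\log2}=\sum_{j\in\cK_1}\left[b_j(a|_{n_0})-P_j(a|_{n_0})+P_j(a|_{n_j})\right]+\sum_{j\in\cK_2\cup\cK_3}b_j(a|_{n_j})+O(1).
\end{equation}

\subsection{Ergodic measures}
Let $\nu$ be ergodic. We have $\hat\nu(\cQ_S(x))=\nu([a|_{n_0}])e^{-B_S(a)}$, and $n_j/S\to1/(\kappa\chi_j(\nu))$ for $\nu$-almost every $a$. By \eqref{eq:channels}, \eqref{eq:count} and the theorems of Birkhoff and Shannon--McMillan--Breiman,
\begin{equation}\label{eq:localdim}
\lim_{S\to\infty}-\frac1S\log\hat\nu(\cQ_S(x))=\frac{c+\cD(\nu)}\kappa
\end{equation}
for every $x$ lying over $\nu$-almost every $a$. By Lemma \ref{le:balls} this number is $\dim\Pi_*\hat\nu$.

Let $\mu\neq\hat\nu$ be another ergodic measure with image $\nu$. The conditional entropies $H_\mu(x|_n\mid a|_n)$ are subadditive in $n$, have growth rate $h(\mu)-h(\nu)$, and are at most $n\log2\sum_jb_j(\nu)=n(h(\hat\nu)-h(\nu))$. Equality for all $n$ would force $\mu=\hat\nu$. Hence $h(\mu)<h(\hat\nu)$.

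Let $\epsilon:=1/(\kappa\max_{j,a}\chi_j(a))$ and $n:=\lfloor\epsilon S\rfloor$. Then $\cQ_S$ refines the partition into cylinders of length $n$. Let $\mu_S$ be the probability measure with density $\mu([x|_n])/\hat\nu([x|_n])$ with respect to $\hat\nu$. The cells on which $\mu<S^{-2}\mu_S$ have total $\mu$-measure at most $S^{-2}$. By the Borel--Cantelli lemma, for $\mu$-almost every $x$ and all large $S$,
\[\mu(\cQ_S(x))\geq S^{-2}\frac{\mu([x|_n])}{\hat\nu([x|_n])}\hat\nu(\cQ_S(x)).\]
The quantity $\hat\nu([x|_n])$ depends only on $a$, so the fraction is $\exp(n(h(\hat\nu)-h(\mu))+o(n))$ almost everywhere with respect to $\mu$. With \eqref{eq:localdim} and Lemma \ref{le:balls} this gives
\[\dim\Pi_*\mu\leq\frac{c+\cD(\nu)}\kappa-\epsilon\left(h(\hat\nu)-h(\mu)\right),\]
which proves (i).

\subsection{The attractor}
We must exclude a dimension gap of the kind found in \cite{DaSi17}. Let $a\in\cA^\N$ be arbitrary. Write $w=a|_{n_0(S)}$ and
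\[C_S(a):=ck(w)+\psi(w)+\sum_i\frac{k(w)^2}{\ell_i(w)}.\]
We claim that, as $N\to\infty$,
\begin{equation}\label{eq:average}
\sum_{S=1}^N\frac{B_S(a)-C_S(a)}{S^2}=O(1).
\end{equation}
If $(f_n)$ is a sequence with bounded increments and $f_0=0$, exchanging the order of summation gives
\begin{equation}\label{eq:abel}
\sum_{S=1}^N\frac{f_{n_j(S)}}{S^2}=\sum_{n=1}^N\frac{f_n-f_{n-1}}{\kappa\chi_j(a|_n)}+O(1).
\end{equation}
Indeed the $n$th increment is counted for $\kappa\chi_j(a|_{n-1})<S\leq N$. For $n\leq n_j(N)$ the sum of $S^{-2}$ over this range is $1/(\kappa\chi_j(a|_n))+O(n^{-2}+N^{-1})$, and $n_j(N)$ is comparable to $N$.

For $j\in\cK_1\cup\cK_2$ we have $\chi_j=k/\theta_j$. So by \eqref{eq:abel} we may replace $f_{n_j(S)}$ by $\theta_jf_{n_0(S)}$ in such a sum at a bounded cost. By \eqref{eq:channels} this turns the contribution of these channels to $B_S(a)$ into $ck(w)+\psi(w)$.

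By \eqref{eq:abel} again, the $N_0$ channels belonging to $\ell_i$ contribute
\[\sum_{n=1}^N\frac{k(a_n)}{\kappa\ell_i(a|_n)}+O(1)\]
to $\sum_{S\leq N}B_S(a)/S^2$. There are exactly $\kappa k(a_n)$ integers $S$ with $n_0(S)=n$, and for them $k(a|_n)^2/S^2=\kappa^{-2}+O(1/n)$. So the term $k(w)^2/\ell_i(w)$ makes the same contribution to $\sum_{S\leq N}C_S(a)/S^2$. This proves \eqref{eq:average}.

Let $\epsilon>0$. The harmonic series diverges, so \eqref{eq:average} implies that every sequence $a$ satisfies $B_S(a)\leq C_S(a)+\epsilon S$ for infinitely many $S$. This condition depends only on the word $w$, and $k(w)=S/\kappa+O(1)$. By the definition of $\cD^*$, for large $S$ the number of cells of $\cQ_S$ which satisfy the condition is at most
\[\exp\left(S\left(\frac{c+\cD^*}\kappa+2\epsilon\right)\right).\]
For every $S_0$ the images of these cells with $S\geq S_0$ cover $Z$, and by Lemma \ref{le:balls} they have diameter at most $2S^Ce^{-S}$. Hence $\dimH Z\leq(c+\cD^*)/\kappa+2\epsilon$. This proves (ii) and completes the proof of Theorem \ref{th:geometric}.\qed

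\end{document}
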